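\documentclass[a4paper,english,aps,manuscript]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Collisional delay of a Fermion pair condensate: critical slowing down and a recombination bottleneck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lag of a Fermion pair condensate behind a slow modulation of the interaction strength is calculated without a phenomenological relaxation time. The uniform, weakly attractive gas is described by the gap equation coupled to the complete binary collision integral of the quasiparticles. The linear response is characterized at every temperature below $T_c$, and its time scales are obtained in closed form, with controlled errors, at both ends of that range. Near $T_c$, the exact first correction to the known divergence of the delay is found. At low temperature, the relaxation is limited by a bottleneck: the energetic quasiparticle left by a recombination almost always breaks a pair again. The relaxation time then grows as $(T/\Delta)e^{3\Delta/T}$, exponentially faster than the inverse recombination rate, and the delay grows as $(T/\Delta)^{5/2}e^{2\Delta/T}$. Both prefactors and their first corrections are derived. The delay is thus distinct from the relaxation time and is a nonmonotonic function of the temperature.
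\end{abstract}

\pacs{03.75.Ss, 05.30.Fk}

\maketitle

In an ultracold Fermi gas, a Feshbach resonance makes it possible to change the pairing interaction while the gas is superfluid \cite{review}. The time that the condensate needs to adjust to such a change determines which field ramps are adiabatic and which are sudden. It is also a basic property of the Bardeen-Cooper-Schrieffer (BCS) state. An atomic gas differs here from a metal, since it has no lattice to absorb energy and must reach equilibrium through its own collisions. Our purpose is to calculate the response times that result from those collisions.

The delay was measured in Ref.~\cite{zwierlein}, where the condensate fraction of a $^{6}$Li gas lagged by about $500\,\mu$s behind a sinusoidal magnetic field. Plata \cite{plata,plata2} attributed the lag to the relaxation of the quasiparticle populations. Assuming a single thermalization time $\tau_f$ and a fixed temperature close to $T_c$, he found that the delay $\tau_D$ and the condensate relaxation time $\tau_R$ are both approximately $\tau_f$, which remained a free parameter. For superconductors coupled to a phonon bath, the gap relaxation time is known to diverge as $T/\Delta$ near $T_c$ \cite{schmid,eckern}. For neutral superfluids, collision integrals have long been used to calculate transport coefficients \cite{shumeiko,bps,einzel}. Recently, Taillat and Kurkjian \cite{tk} have inverted the complete collision operator of the atomic gas to obtain the shear viscosity, the thermal conductivity, and the phase viscosity; the delay of the gap is not among the quantities they evaluate. Here we solve the modulation problem with the complete collision operator at leading order in the scattering length. The main results are Eqs.~(\ref{nearTc}), (\ref{lowD}), and (\ref{lowR}), which contain no adjustable parameter.

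We consider a uniform, spin-balanced gas of atoms of mass $m$ and scattering length $a<0$ ($\hbar=k_B=1$). For a broad resonance and a slow field, the closed channel enters only through $a(t)$. We work in the limit $k_F|a|\to0$ at fixed $T/T_c$, with the driving frequency $\omega_p$ and the collision rates much smaller than the gap $\Delta$. The state is then specified by $\Delta(t)$ and by the populations $f$ of the instantaneous levels $E=\sqrt{\xi^2+\Delta^2}$, where $\xi$ is the kinetic energy measured from the Fermi surface \cite{einzel,tk}. At fixed density, the Hartree shift is absorbed by the chemical potential, and $f$ remains isotropic and even in $\xi$. The gap equation reads
\begin{equation}
\ln\frac{\Delta_*(t)}{\Delta(t)}=\int_{-\infty}^{\infty}d\xi\,\frac{f}{E},\label{gap}
\end{equation}
where $\Delta_*\propto E_Fe^{\pi/(2k_Fa)}$ is the ground-state gap for the instantaneous interaction. The driving is $h(t)\equiv\delta\ln\Delta_*=(\pi/2)\,\delta[1/(k_Fa)]=h_0\sin\omega_pt$.

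The collision integral has the form introduced by Eliashberg \cite{eliashberg}, and we derive it briefly to fix the coefficients. We use signed energies $\epsilon=\pm E$, with $f(-\epsilon)=1-f(\epsilon)$, and define $u=\Delta/\epsilon$. The reduced density of states is $N=|\epsilon|/\sqrt{\epsilon^2-\Delta^2}$ for $|\epsilon|>\Delta$ and zero otherwise. The Bogoliubov states are Nambu spinors with Bloch vectors $\mathbf{n}=(u,0,\xi/\epsilon)$, and a contact interaction couples only their singlet combination. The squared amplitude for $12\to34$ is therefore $(2\pi a/m)^2(1-\mathbf{n}_1\cdot\mathbf{n}_2)(1-\mathbf{n}_3\cdot\mathbf{n}_4)$. The golden rule supplies a factor $2\pi/2$, since the final states are unordered. Each of the three sums over states becomes $(mk_F/\pi^2)\int N\,d\epsilon$, with averages over the sign of $\xi$ and over the direction. The sign averages remove the terms containing $\xi$, and the angular average of $(2\pi)^3\delta(\mathbf{k}_1+\mathbf{k}_2-\mathbf{k}_3-\mathbf{k}_4)$ is $\pi^2/k_F^3$. After reversing the signs of $\epsilon_3,\epsilon_4$ and symmetrizing, we obtain, at fixed $\xi_1$,
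\begin{equation}
\frac{df_1}{dt}=-2\gamma\int\prod_{i=2}^{4}(N_i\,d\epsilon_i)\;\delta\Big(\sum_{i=1}^4\epsilon_i\Big)\,W\Big[\prod_{i=1}^4f_i-\prod_{i=1}^4(1-f_i)\Big],\label{kin}
\end{equation}
where $\gamma=(k_Fa)^2/(\pi E_F)$ and
\begin{equation}
3W=(1-u_1u_2)(1-u_3u_4)+(1-u_1u_3)(1-u_2u_4)+(1-u_1u_4)(1-u_2u_3).\label{W}
\end{equation}
Configurations with two energies of each sign describe $2\leftrightarrow2$ scattering. The others describe $1\leftrightarrow3$ processes, in which a pair is broken or formed. Equation~(\ref{W}) shows that $0\le W\le4$, and that $W\ge2/3$ for scattering. Equations~(\ref{gap})--(\ref{W}) define our model. Apart from the linearization in $h$, no further assumption will be made.

From now on, $\Delta$ and $f$ denote equilibrium values, and energies are measured in units of the initial temperature unless $T$ is displayed. We set $p=1/[2\cosh(\epsilon/2)]$, $w=p^2=f(1-f)$, and $y=E-\Delta$. Functions of $E$ are given the scalar product $\ip{\phi}{\psi}=\int d\xi\,w\,\phi\psi$ and are extended as odd functions of $\epsilon$. The component of $\phi$ orthogonal to $E$ is denoted by $\phi_\perp$, and $Y=\ip{1}{1}<1$ is the Yosida function. Writing $\delta\Delta=\Delta\,x$ and $\delta f=w\Delta\,q$, we have $\delta E=\Delta ux$, so the departure from the instantaneous Fermi distribution is $w\Delta(q+xu)$. Equation~(\ref{kin}) becomes $\dot q=-L(q+xu)$, with
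\begin{equation}
(L\phi)_1=\frac{2\gamma}{p_1}\int\prod_{i=2}^{4}(N_ip_i\,d\epsilon_i)\;\delta\Big(\sum_i\epsilon_i\Big)\,W\sum_{i=1}^4\phi_i .\label{L}
\end{equation}
This is the self-adjoint operator associated with the nonnegative form
\begin{equation}
\D(\phi)=\frac{\gamma}{2}\int\prod_{i=1}^{4}(N_ip_i\,d\epsilon_i)\;\delta\Big(\sum_i\epsilon_i\Big)\,W\Big(\sum_{i}\phi_i\Big)^2=\D_{22}(\phi)+\D_{13}(\phi),\label{form}
\end{equation}
where the subscripts refer to the two types of collision. We write $\D(\phi,\psi)$ for the corresponding bilinear form. Since $LE=0$, the function $q$ stays orthogonal to $E$. With $s\equiv u_\perp$, the linearized equations are
\begin{equation}
\dot q=-L(q+xs),\qquad h=K_\infty x+\ip{s}{q}.\label{lin}
\end{equation}
Here $K_\infty=1-\Delta^2\int d\xi\,f/E^3$ is the stiffness of the gap for frozen populations. An integration by parts gives $K_\infty=1-Y+\|u\|^2$. For relaxed populations, $q=-xs$, the stiffness is
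\begin{equation}
K_0=K_\infty-\|s\|^2=1-Y+\frac{\Delta^2Y^2}{\|E\|^2}>0 .\label{K0}
\end{equation}

We will need some elementary bounds on the collision rates. Throughout, $C$ and $c$ denote positive constants independent of $\Delta$. From $1\le N\le1+\sqrt{\Delta/(2y)}$, the density of states of two quasiparticles with total energy $S$ satisfies $R(S)\equiv\int_\Delta^{S-\Delta}N(E)N(S-E)\,dE\le2S$. The coefficient of $\phi_1$ in Eq.~(\ref{L}) is a sum $\nu=\nu_d+\nu_s+\nu_r$ of the rates of decay ($1\to3$), scattering, and recombination ($3\to1$). The bound on $R$ and the inequalities $e^{-E/2}/2\le p\le e^{-E/2}$ give
\begin{equation}
\nu_d\le C\gamma E^2,\qquad\nu_s\le C\gamma(1+E)\sqrt{1+\Delta}\,e^{-\Delta},\qquad\nu_r\le C\gamma(1+\Delta)e^{-2\Delta}.\label{rates}
\end{equation}
The same estimates show that $L$ maps polynomially bounded functions into polynomially bounded functions.

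Next we show that $L$ can be inverted on the functions orthogonal to $E$. We begin with the scattering part, which annihilates both $1$ and $E$. Using $W\ge2/3$ and $N_2N_3N_4\ge1$, and counting six sign configurations, we have
\[
\D_{22}(\phi)\ge\frac{\gamma}{8}e^{-2\Delta}J,\qquad J=\int dy_1dy_2dy_3\,N_1e^{-y_1-y_2}(\phi_1+\phi_2-\phi_3-\phi_4)^2,
\]
where all $y_i>0$ and $y_4=y_1+y_2-y_3$. Subtracting a linear function does not change $J$, so we may take $\phi$ orthogonal to $1$ and $y$ with the weight $e^{-y}$. Then $\Phi(y)=\int_0^y\phi$ has the same property, and its expansion in Laguerre polynomials gives $\int ye^{-y}\phi^2\ge2\int e^{-y}\Phi^2$. Let $J_0$ be $J$ with $N_1$ replaced by $1$. Expanding the square, we find
\[
J_0=4\int_0^\infty dy\,e^{-y}\big[(1+y)\phi^2-2\Phi^2\big]\ge4\int_0^\infty dy\,e^{-y}\phi^2 .
\]
To include the singular part of $N_1$, we apply the Cauchy-Schwarz inequality to the integral over $y_2$ and $y_3$:
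\[
J-J_0\ge\int_0^\infty dy\,(N-1)e^{-y}\Big[\phi-\frac{2G}{1+y}\Big]^2,\qquad G(y)=\int_0^\infty dy'e^{-y'}\Phi(y+y').
\]
The identity $\int e^{-y}\Phi^2=2\int e^{-y}\Phi\phi$ implies $\int e^{-y}\Phi^2\le4\int e^{-y}\phi^2\le J_0$, and hence $e^{-y}G^2\le J_0$. Moreover, $\int_0^\infty(N-1)\,dy=\Delta$. It follows that
\[
\int_0^\infty dy\,Ne^{-y}\phi^2\le\frac{J_0}{4}+2(J-J_0)+8\Delta J_0\le(2+8\Delta)J .
\]
Since $\|\phi\|^2\le2e^{-\Delta}\int Ne^{-y}\phi^2$, we conclude that, at every temperature and for every $\phi$,
\begin{equation}
\D_{22}(\phi)\ge\lambda_s\|\Pi\phi\|^2,\qquad\lambda_s=\frac{\gamma e^{-\Delta}}{32(1+4\Delta)},\label{coer}
\end{equation}
where $\Pi$ projects onto the functions orthogonal to $1$ and $E$.

Any $\phi$ orthogonal to $E$ can be written as $\alpha1_\perp+\Pi\phi$, and $\alpha\D(1)=\D(\phi,1)-\ip{L1}{\Pi\phi}$. Bounding both terms by the Cauchy-Schwarz inequality and using Eq.~(\ref{coer}), we find that the bottom $\lambda_1$ of the spectrum of $L$ on such functions obeys
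\begin{equation}
\frac{1}{\lambda_1}\le\frac{1}{\lambda_s}+\frac{\|1_\perp\|^2}{\D(1)^2}\Big[\sqrt{\D(1)}+\frac{\|L1\|}{\sqrt{\lambda_s}}\Big]^2 .\label{lam1}
\end{equation}
Here $|L1|\le2\nu$. Also, $\D(1)\ge c\gamma$ on any bounded range of $\Delta$, because $W\ge9/16$ when all four $|\epsilon_i|$ exceed $2\Delta$. Thus $\lambda_1>0$ for $0<T<T_c$, and $\lambda_1\ge c\gamma$ uniformly as $T\to T_c$.

We can now solve Eqs.~(\ref{lin}). Eliminating $x$ gives $\dot q=-L(Bq+hs/K_\infty)$, where $B=1-|s\rangle\langle s|/K_\infty$ is positive and $Bs=(K_0/K_\infty)s$. The variable $B^{1/2}q$ therefore relaxes under the self-adjoint operator $A=B^{1/2}LB^{1/2}$. For a time dependence $e^{-i\omega_pt}$ we obtain
\begin{equation}
\frac{x}{h}=\frac{1}{K_\infty}+\Big(\frac{1}{K_0}-\frac{1}{K_\infty}\Big)\int\frac{d\mu(\tau)}{1-i\omega_p\tau},\label{resp}
\end{equation}
where the probability measure $\mu$ is the spectral measure of $A^{-1}$ in the state $s/\|s\|$. If the modulation starts at $t=0$, then $x(t)/h_0$ is the instantaneous term $K_\infty^{-1}\sin\omega_pt$ plus the same superposition of the functions $\cos\varphi_\tau[\sin(\omega_pt-\varphi_\tau)+e^{-t/\tau}\sin\varphi_\tau]$, with $\varphi_\tau=\arctan\omega_p\tau$.

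We define the delay as $\tau_D=\lim_{\omega_p\to0}\varphi/\omega_p$, where $\varphi$ is the phase of Eq.~(\ref{resp}). The relaxation time is the longest decay time, $\tau_R=\|A^{-1}\|=\|L^{-1/2}B^{-1}L^{-1/2}\|$. Since $B^{-1}=1+|s\rangle\langle s|/K_0$, we have
\begin{equation}
\tau_D=\frac{\ip{s}{L^{-1}s}}{K_0},\qquad\max\Big(\tau_D,\frac{1}{\lambda_1}\Big)\le\tau_R\le\tau_D+\frac{1}{\lambda_1}.\label{times}
\end{equation}
For a trial function $\phi$ with residual $r=s-L\phi$, the identity $\ip{s}{L^{-1}s}=\ip{s+r}{\phi}+\ip{r}{L^{-1}r}$ gives
\begin{equation}
0\le K_0\tau_D-\ip{s+r}{\phi}\le\|r\|^2/\lambda_1 .\label{bracket}
\end{equation}
Together with Eq.~(\ref{lam1}), this brackets the delay at any temperature.

Let us evaluate these times near $T_c$, where $\Delta\ll1$. We call a function negligible if it is bounded by $\Delta^2\ln^2\Delta$ times a fixed polynomial in $E$. In Eq.~(\ref{L}) we write $N=1+(N-1)$ on the whole energy axis and expand $W$. When $\phi=u$, each integration variable then carries either no singular factor or one of $N-1$, $Nu$, and $Nu^2$. These three are functions of $\epsilon/\Delta$, with inverse-square-root singularities and tails $O(\Delta/|\epsilon|)$. Their $L^{3/2}$ norms are therefore proportional to $\Delta^{2/3}$. The thermal factors provide a cutoff, because $p_2p_3p_4/p_1\le2\min(1,e^{|\epsilon_1|-\max_i|\epsilon_i|})$. A term with three singular factors is $O(\Delta^2)$ by Young's convolution inequality. In a term with one or two of them, each integrates to $O(\Delta|\ln\Delta|)$ times a polynomial in $E$. Hence only the terms with at most one singular factor matter.

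The term with no singular factor gives the normal-state rate $\gamma(\pi^2+\epsilon^2)$. A single singular factor is integrated against the smooth function
\[
F(\epsilon,\epsilon')=\frac{p(\epsilon')}{p(\epsilon)}\,\frac{\epsilon+\epsilon'}{2\sinh[(\epsilon+\epsilon')/2]} .
\]
On the whole axis, $\int(N-1)\,d\epsilon'=0$ and $\int Nu^2d\epsilon'=\pi\Delta$, and both integrands are even with tails $O(\Delta^2/\epsilon'^2)$. Up to negligible terms, we thus have
\[
\int(N-1)F\,d\epsilon'=0,\qquad\int NuF\,d\epsilon'=\Delta k(\epsilon),\qquad\int Nu^2F\,d\epsilon'=\pi\Delta F(\epsilon,0),
\]
where $k(\epsilon)$ is the principal value of $\int F\,d\epsilon'/\epsilon'$. The term in $\phi_1$ of Eq.~(\ref{L}) contributes $\gamma(\pi^2+\epsilon^2-2\Delta uk)u$ to $Lu$, and the other three contribute $6\gamma\Delta k-2\pi\gamma\Delta uF(\epsilon,0)$. Since $k$ is smooth and odd, $\Delta uk$ is negligible. Since $F(\epsilon,0)=1+O(\epsilon^2)$, it can be replaced by $1$. The result is
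\begin{equation}
Lu=\Delta\,L_n(1/\epsilon)-2\pi\gamma\Delta\,u+\text{negligible terms},\label{Lu}
\end{equation}
where $L_n\phi=\gamma(\pi^2+\epsilon^2)\phi+6\gamma\int F\phi\,d\epsilon'$ is the normal-state operator. The same counting shows that $\Delta(L-L_n)\psi$ is negligible for any fixed, polynomially bounded $\psi$.

We now solve the normal-state problem $\tau_0L_n\phi=1/\epsilon-3\epsilon/\pi^2$, where
\begin{equation}
\tau_0=\frac{1}{\pi^2\gamma T^2}=\frac{E_F}{\pi(k_Fa)^2T^2}\label{tau0}
\end{equation}
is the normal-state lifetime at the Fermi surface. The transform $\hat\phi(z)=\int d\epsilon\,p\,\phi\sin(\epsilon z/\pi)$ converts the equation into
\[
\big(1-\partial_z^2-6\,\mathrm{sech}^2z\big)\hat\phi=\theta-3\sin\theta\cos\theta,\qquad\theta=\arctan(\sinh z).
\]
Using $\partial_z=\cos\theta\,\partial_\theta$ and $\mathrm{sech}\,z=\cos\theta$, one verifies the solution
\begin{equation}
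\hat\phi=\Psi\equiv-\theta\cos2\theta+\sin2\theta\,\ln\cos\theta .\label{Psi}
\end{equation}
Since $\theta$ is the transform of $1/\epsilon$, the solution is $1/\epsilon+\psi_0$, with $\hat\psi_0=\Psi-\theta$. This last function decays exponentially and is analytic for $|\mathrm{Im}\,z|<\pi/2$, with at most power-law growth at the boundary. Therefore $\psi_0$ is smooth, odd, and polynomially bounded.

We take $\phi=\tau_0(u+\Delta\psi_0)$ in Eq.~(\ref{bracket}). Because $s=u-3\Delta E/\pi^2+O(\Delta^3E)$, Eq.~(\ref{Lu}) gives $r=2\Delta u/\pi$ up to negligible terms. The standard BCS integrals are
\[
\|u\|^2=\frac{\pi\Delta}{4}-\frac{7\zeta(3)}{2\pi^2}\Delta^2+O(\Delta^4),\qquad K_0=\frac{7\zeta(3)+12}{4\pi^2}\Delta^2+O(\Delta^4).
\]
Thus $\|r\|^2=O(\Delta^3)$, and Parseval's relation yields
\[
\frac{K_0\tau_D}{\tau_0}=\Big(1+\frac{2\Delta}{\pi}\Big)\|u\|^2+\frac{\Delta^2}{2\pi^2}\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\cos\theta}\big[(\theta-3\sin\theta\cos\theta)\Psi-\theta^2\big]+O(\Delta^3|\ln\Delta|^3).
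\]
The integrand is $-2\theta^2\cos\theta+2\theta\sin\theta\ln\cos\theta+3\theta\sin\theta\cos2\theta-6\sin^2\theta\cos\theta\ln\cos\theta$. Its four terms integrate to $8-\pi^2$, $4\ln2-8$, $-10/3$, and $16/3-4\ln2$, whose sum is $2-\pi^2$. Restoring the temperature, we obtain
\begin{equation}
\frac{\tau_D}{\tau_0}=\frac{\pi^3\,T/\Delta-14\zeta(3)+4}{7\zeta(3)+12}+O\Big(\frac{\Delta}{T}\ln^3\frac{T}{\Delta}\Big)\simeq1.519\,\frac{T}{\Delta}-0.628 .\label{nearTc}
\end{equation}
By Eq.~(\ref{times}), $\tau_R=\tau_D+O(\tau_0)$ in this regime.

We turn to low temperatures, $\Delta\gg1$, and write $\Pw$ for any factor bounded by a fixed power of $\Delta$. Here $K_0$ and $K_\infty$ are exponentially close to $1$. Up to relative errors $O(1/\Delta)$, $Y=\sqrt{2\pi\Delta}\,e^{-\Delta}$ and the variance of $y$ in the weight $w$ is $1/2$. With the identity $u=2-E/\Delta+y^2/(\Delta E)$, this gives
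\begin{equation}
\|1_\perp\|^2=\sqrt{\pi/2}\;\Delta^{-3/2}e^{-\Delta}\,[1+O(1/\Delta)],\qquad\|s-2\cdot1_\perp\|\le\frac{C}{\Delta}\|1_\perp\|.\label{mom}
\end{equation}
The modulation therefore couples to the number of quasiparticles at fixed energy.

One might expect this number to relax at the recombination rate, which is proportional to $e^{-2\Delta}$. However, a recombination leaves a ``hot'' quasiparticle with $E>3\Delta$. Its decay into three quasiparticles needs no thermal partner, whereas scattering does. The recombination is thus almost always undone. The quantity that changes slowly counts each hot quasiparticle three times:
\begin{equation}
\chi(E)=1\quad(E<3\Delta),\qquad\chi(E)=3\quad(E>3\Delta).\label{chi}
\end{equation}
Since $\|\chi-1\|^2=O(e^{-3\Delta})$, Eqs.~(\ref{mom}) also hold with $\chi_\perp$ in place of $1_\perp$. We first calculate $\D(\chi)$, and then prove that it determines $\tau_D$ and $\tau_R$ to relative order $1/\Delta$.

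A $1\leftrightarrow3$ process conserves $\chi$ unless its total energy exceeds $5\Delta$, so $\D_{13}(\chi)\le\gamma\Pw e^{-5\Delta}$. A scattering event conserves $\chi$ unless its total energy is $S=4\Delta+\sigma$ with $\sigma>0$. The range $\sigma>\Delta$ again contributes at most $\gamma\Pw e^{-5\Delta}$. For $\sigma<\Delta$, we have $(\sum_i\chi_i)^2=4$ if exactly one of the four quasiparticles is hot, and zero otherwise. Up to exponentially small relative errors,
\begin{equation}
\D(\chi)=48\gamma e^{-4\Delta}\int_0^\Delta d\sigma\,e^{-\sigma}\int_0^\sigma dy_2\,N_1N_2\int_{\Delta+\sigma}^{3\Delta}dE_3\,N_3N_4W,\label{Dchi0}
\end{equation}
where $E_1=S-E_2$ is the hot energy and $E_4=S-E_3$.

At $\sigma=0$ we have $E_1=3\Delta$, $E_2=\Delta$, and $E_{3,4}=(2\pm z)\Delta$, so that
\[
W=\frac89\,\frac{6-z^2}{4-z^2},\qquad N_3N_4=\frac{4-z^2}{\sqrt{(1-z^2)(9-z^2)}} .
\]
Extended to the full range $\Delta<E_3<S-\Delta$, the last integral in Eq.~(\ref{Dchi0}) is $\Delta$ times a smooth function of $\sigma/\Delta$ and $y_2/\Delta$. It equals $16\kappa\Delta/9+O(\sigma)$, where
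\begin{equation}
\kappa=\int_0^1\frac{(6-z^2)\,dz}{\sqrt{(1-z^2)(9-z^2)}}=3\mathsf{E}-\mathsf{K}\simeq2.961,\label{kappa}
\end{equation}
and $\mathsf{K}$ and $\mathsf{E}$ are the complete elliptic integrals of modulus $1/3$. Up to relative errors $O(\sigma/\Delta)$, we have $\int_0^\sigma N_1N_2\,dy_2=\frac32\sqrt{\Delta\sigma}$. To the same accuracy, the two excluded end intervals of $E_3$, on which $W\simeq40/27$, remove $\frac{40}{9}\sqrt{\Delta\sigma}$ from the last integral. Integration over $\sigma$ gives
\begin{equation}
\D(\chi)=64\gamma e^{-4\Delta}\big[\sqrt\pi\,\kappa\,\Delta^{3/2}-5\Delta+O(\Delta^{1/2})\big].\label{Dchi}
\end{equation}

It remains to show that no deformation of $\chi$ relaxes appreciably more slowly. Let $\psi$ be orthogonal to $1$ and $E$, with $\D(\psi)<\infty$. We divide the energies into three regions: I, where $E<5\Delta/2$; II, where $5\Delta/2<E<3\Delta+1/\Delta$; and III, the rest. The norms restricted to these regions satisfy
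\begin{equation}
\gamma\|\psi\|_{\rm I}^2\le\Pw e^{\Delta}\D(\psi),\qquad\gamma\|\psi\|_{\rm II}^2\le C\Delta^{-3/2}e^{\Delta}\D(\psi),\qquad\gamma\|\psi\|_{\rm III}^2\le\Pw\,\D(\psi).\label{psi}
\end{equation}
The first bound follows from Eq.~(\ref{coer}) and holds for the full norm. For the other two, we integrate the inequality $\psi_1^2\le4[(\sum_i\psi_i)^2+\psi_2^2+\psi_3^2+\psi_4^2]$ over a suitable set of collisions, with the measure of Eq.~(\ref{form}).

For region II we use the scattering events with $E_1$ in II, $y_2<1$, and $|E_3-E_4|<\Delta/2$. Quasiparticle 1 undergoes them at a rate of at least $c\gamma\Delta^{3/2}e^{-\Delta}$. Each of the other three needs a partner with energy above $3\Delta/2$, so its rate is at most $\gamma\Pw e^{-3\Delta/2}$. Hence
\[
c\gamma\Delta^{3/2}e^{-\Delta}\|\psi\|_{\rm II}^2\le C\D(\psi)+\gamma\Pw e^{-3\Delta/2}\|\psi\|^2,
\]
and the last term is at most $C\D(\psi)$ by Eq.~(\ref{coer}). For region III we use all decays of quasiparticle 1. With Eqs.~(\ref{rates}) and (\ref{coer}), this gives $\ip{\psi}{\nu_d\psi}\le C[\D(\psi)+\ip{\psi}{\nu_r\psi}]\le C\D(\psi)$. In a decay, each product in Eq.~(\ref{W}) is at least $1-u_ju_l\ge y_j/E$, where $j$ and $l$ are the two outgoing quasiparticles paired in it. Thus $W\ge(E-3\Delta)/(3E)$ and $\nu_d\ge\gamma(E-3\Delta)^3/(24E)$. This exceeds $c\gamma\Delta^{-4}$ in region III, which completes the proof of Eqs.~(\ref{psi}).

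Now write $\D_{22}(\chi,\psi)=\ip{\rho}{\psi}$, where $\rho$ is the scattering part of $L\chi$. For $E<3\Delta$ we have $w|\rho|\le C\gamma\Delta e^{-4\Delta}$. In region I this follows from $S>4\Delta$ and $R(S)\le2S$, since the partner has a bounded density of states. The same argument covers the events with $S>5\Delta$ in region II. In the remaining events the partner is not hot, so an outgoing quasiparticle must be. The outgoing density of states is then at most $C\sqrt{\Delta\sigma}$, while the partner has $y_2\ge\sigma$ and $N_2\le C\sqrt{\Delta/\sigma}$, which gives the same bound. For $E>3\Delta$ we use $|\rho|\le4\nu_s$ and Eq.~(\ref{rates}). Integrating these estimates, we find
\begin{equation}
\|\rho\|_{\rm I}^2\le\gamma^2\Pw e^{-11\Delta/2},\qquad\|\rho\|_{\rm II}^2\le C\gamma^2\Delta^2e^{-5\Delta},\qquad\|\rho\|_{\rm III}^2\le\gamma^2\Pw e^{-5\Delta}.\label{rho}
\end{equation}
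Equations~(\ref{psi}) and (\ref{rho}) give $\ip{\rho}{\psi}^2\le C\gamma\Delta^{1/2}e^{-4\Delta}\D(\psi)$. The contribution $\D_{13}(\chi,\psi)^2\le\D_{13}(\chi)\D(\psi)$ is exponentially smaller. In view of Eq.~(\ref{Dchi}),
\begin{equation}
\D(\chi,\psi)^2\le\eta\,\D(\chi)\D(\psi),\qquad\eta=O(1/\Delta).\label{angle}
\end{equation}

Every function can be written as $\phi=\alpha\chi+\beta E+\psi$, with $\psi$ orthogonal to $1$ and $E$. Equation~(\ref{angle}) implies $\D(\phi)\ge(1-\eta)\max[\alpha^2\D(\chi),\D(\psi)]$. For any $v$ orthogonal to $E$, the variational formula $\ip{v}{L^{-1}v}=\sup_\phi\ip{v}{\phi}^2/\D(\phi)$ then gives
\begin{equation}
\frac{|\ip{v}{\chi}|}{\sqrt{\D(\chi)}}\le\sqrt{\ip{v}{L^{-1}v}}\le\frac{1}{\sqrt{1-\eta}}\Big[\frac{|\ip{v}{\chi}|}{\sqrt{\D(\chi)}}+\frac{\|v\|}{\sqrt{\lambda_s}}\Big].\label{two}
\end{equation}
We apply this to $v=s$, and also take its supremum over $\|v\|=1$. In both cases the last term is exponentially smaller than the first. By Eqs.~(\ref{times}) and (\ref{mom}), $\tau_D=4\|1_\perp\|^4/\D(\chi)$ and $\tau_R=\|1_\perp\|^2/\D(\chi)$, up to relative errors $O(1/\Delta)$. Explicitly,
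\begin{align}
\frac{\tau_D}{\tau_0}&=\frac{\pi^{5/2}}{32\kappa}\Big(\frac{T}{\Delta}\Big)^{9/2}e^{2\Delta/T}\Big[1+\frac{5}{\kappa}\sqrt{\frac{T}{\pi\Delta}}+O\Big(\frac{T}{\Delta}\Big)\Big],\label{lowD}\\
\frac{\tau_R}{\tau_0}&=\frac{\pi^{2}}{64\sqrt2\,\kappa}\Big(\frac{T}{\Delta}\Big)^{3}e^{3\Delta/T}\Big[1+\frac{5}{\kappa}\sqrt{\frac{T}{\pi\Delta}}+O\Big(\frac{T}{\Delta}\Big)\Big],\label{lowR}
\end{align}
with $\tau_0$ given by Eq.~(\ref{tau0}) at the actual temperature. We draw four consequences from these results.

(i) A single relaxation time describes the response in both limits. From Eqs.~(\ref{resp}) and (\ref{times}), the mean of $\mu$ is $\bar\tau=\tau_DK_\infty/\|s\|^2$. Our results show that $1-\bar\tau/\tau_R$ is $O(\Delta/T)$ near $T_c$ and $O(T/\Delta)$ at low temperature. Since $\mu$ is supported on $\tau\le\tau_R$, the integral in Eq.~(\ref{resp}) differs from $(1-i\omega_p\tau_R)^{-1}$ by at most $1-\bar\tau/\tau_R$, at every frequency. The identification of the delay with this relaxation time \cite{zwierlein,plata} is correct near $T_c$ but fails at low temperature. There, most of the response is instantaneous, and $\tau_D/\tau_R\simeq2\sqrt{2\pi}\,(T/\Delta)^{3/2}e^{-\Delta/T}$.

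(ii) The delay cannot be made arbitrarily short by changing the temperature. The product $\gamma T_c^2\tau_D$ is a universal function of $T/T_c$ that diverges at both ends of the superfluid range. On any closed interval in between it is bounded away from zero, because $K_0\tau_D\ge\|s\|^4/\D(u)$ and $\D(u)\le4\ip{u}{\nu u}$. Hence $\tau_D\ge cE_F/(k_FaT_c)^2$ for all $0<T<T_c$, with a universal constant $c>0$.

(iii) The experiments detect the condensate fraction, which is proportional to $Z=\int d\xi\,u^2(1-2f)^2$. Its variation is $\delta\ln Z=bx-\ip{v}{q}$, where $b=(2/Z)\int d\xi\,u^2(1-u^2)(1-2f)^2$ and $v=4\Delta u^2(1-2f)/Z$. At low frequency $q=-x(s+i\omega_pL^{-1}s+\dots)$, so the delay of $Z$ is
\[
\tau_Z=\tau_D+\frac{\ip{v}{L^{-1}s}}{b+\ip{v}{s}} .
\]
Near $T_c$, $b\to2$, while $\|v\|^2$ and $\|s\|^2$ are $O(\Delta/T)$. Both terms of Eq.~(\ref{nearTc}) therefore apply to $\tau_Z$. At low temperature, $b\to1$ and $Z\to\pi\Delta$ with exponential accuracy, and $u^2=3-2E/\Delta+O(y^2/\Delta^2)$. Thus $v_\perp=6s/\pi$ up to a relative error $O(T/\Delta)$ in norm. Since $\|s\|^2/\lambda_1=O(\tau_D)$, we obtain $\tau_Z=(1+6/\pi)\,\tau_D\,[1+O(T/\Delta)]$.

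(iv) The phase lag of the gap is bounded by equilibrium quantities. The response (\ref{resp}) lies in the disk whose diameter is the segment $[1/K_\infty,1/K_0]$, so $\sin\varphi\le(K_\infty-K_0)/(K_\infty+K_0)$. This bound vanishes exponentially as $T\to0$. At fixed frequency we thus recover the absence of a lag at $T=0$ noted in Ref.~\cite{plata}. The long delay (\ref{lowD}) appears for $\omega_p\tau_R\ll1$, and the limits $T\to0$ and $\omega_p\to0$ do not commute. A lag of $45^\circ$, as observed at 250 Hz in Ref.~\cite{zwierlein}, requires $K_\infty/K_0\ge3+2\sqrt2$. According to the expansions near $T_c$, this ratio is reached at $\Delta/T\approx0.25$, within about one percent of the transition. That experiment used a trapped gas with $k_F|a|=1.6$, so we do not claim to describe it quantitatively.

The range of validity of the model should be kept in mind. Our error bounds refer to Eqs.~(\ref{gap})--(\ref{W}), in which the weak-coupling limit has been taken first. At a given coupling, Eq.~(\ref{nearTc}) requires $\Delta\tau_0\gg1$. At low temperature, a hot quasiparticle can also escape the bottleneck by emitting a phonon of the superfluid. A dimensional estimate of that rate is $\Delta^3/E_F^2$. We therefore expect Eqs.~(\ref{lowD}) and (\ref{lowR}) to apply while $e^{\Delta/T}\ll(k_Fa)^2E_F/\Delta$, apart from powers of $\Delta/T$. This window widens without limit as $k_F|a|\to0$, but it is absent near unitarity. At intermediate temperatures we have the representation (\ref{resp}) and the bounds (\ref{bracket}), but no closed form.

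Several elements of our treatment come from earlier work. The leading term of Eq.~(\ref{nearTc}) is the Schmid-Sch\"on time $\pi^3T\tau_0/[7\zeta(3)\Delta]$ \cite{schmid}, divided by the specific-heat ratio $1+12/[7\zeta(3)]$ because the gas has no bath. This divergence is absent from Ref.~\cite{plata}, where the Bogoliubov angles are held fixed in the gap equation. Expansions around the gap edge near $T_c$ were developed for $^3$He in Ref.~\cite{bps}, and the Fourier solution of the normal-state collision equation is due to the authors of Refs.~\cite{sykes}. The form $J_0$ is that of the linearized very-hard-particle model \cite{ernst}. The $e^{-2\Delta/T}$ law for recombination by two-body interactions is known \cite{reizer}, and a slowly relaxing quasiparticle number has been found numerically in an isolated antiferromagnet \cite{picano}. Our bottleneck is analogous to that of Rothwarf and Taylor \cite{rt}, with hot quasiparticles in the role of their pair-breaking phonons. To our knowledge, the constant term of Eq.~(\ref{nearTc}), the bound (\ref{coer}), and the laws (\ref{lowD}) and (\ref{lowR}) are new.

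In summary, the delay and the relaxation time of a weakly coupled pair condensate have been expressed in terms of the scattering length, the density, and the temperature. Near $T_c$ the two times agree to leading order and greatly exceed the quasiparticle lifetime. At low temperature they have the different activation energies $2\Delta$ and $3\Delta$, because a recombination lasts only if a fourth quasiparticle takes away part of the released energy. A field ramp keeps the quasiparticles in equilibrium only if it is slow compared with the longer of these times.

\begin{thebibliography}{99}
\bibitem{review} S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. \textbf{80}, 1215 (2008).
\bibitem{zwierlein} M. W. Zwierlein, C. H. Schunck, C. A. Stan, S. M. F. Raupach, and W. Ketterle, Phys. Rev. Lett. \textbf{94}, 180401 (2005).
\bibitem{plata} J. Plata, Europhys. Lett. \textbf{87}, 50001 (2009); arXiv:0909.4168.
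\bibitem{plata2} J. Plata, arXiv:1506.02612.
\bibitem{schmid} A. Schmid, Phys. Kondens. Mater. \textbf{8}, 129 (1968); A. Schmid and G. Sch\"on, J. Low Temp. Phys. \textbf{20}, 207 (1975).
\bibitem{eckern} U. Eckern and G. Sch\"on, J. Low Temp. Phys. \textbf{32}, 821 (1978).
\bibitem{shumeiko} V. S. Shumeiko, Sov. Phys. JETP \textbf{36}, 330 (1973).
\bibitem{bps} P. Bhattacharyya, C. J. Pethick, and H. Smith, Phys. Rev. B \textbf{15}, 3367 (1977).
\bibitem{einzel} D. Einzel and P. W\"olfle, J. Low Temp. Phys. \textbf{32}, 19 (1978); P. W\"olfle and D. Einzel, \emph{ibid.} \textbf{32}, 39 (1978).
\bibitem{tk} P.-L. Taillat and H. Kurkjian, arXiv:2612.30425.
\bibitem{eliashberg} G. M. Eliashberg, Sov. Phys. JETP \textbf{34}, 668 (1972).
\bibitem{sykes} H. H{\o}jgaard Jensen, H. Smith, and J. W. Wilkins, Phys. Lett. \textbf{27A}, 532 (1968); J. Sykes and G. A. Brooker, Ann. Phys. (N.Y.) \textbf{56}, 1 (1970).
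\bibitem{ernst} M. H. Ernst and E. M. Hendriks, Phys. Lett. \textbf{70A}, 183 (1979).
\bibitem{reizer} M. Reizer, arXiv:cond-mat/9907046.
\bibitem{picano} A. Picano and M. Eckstein, arXiv:2009.04961.
\bibitem{rt} A. Rothwarf and B. N. Taylor, Phys. Rev. Lett. \textbf{19}, 27 (1967).
\end{thebibliography}

\end{document}
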